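\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{lemma}{Lemma}
\newcommand{\dem}{\noindent\textbf{Proof: }}
\newcommand{\findem}{\hfill$\square$\par\medskip}
\newcommand{\ite}{\noindent$\bullet$ }
\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{A short solution, on a ring, to the puzzle of Mayer's\\ hard-core cluster integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the one-dimensional hard-core gas, the Mayer weights of the connected graphs on $n+1$ vertices add up to $(-1)^n(n+1)^n$. Labelle, Leroux and Ducharme asked why the number of rooted Cayley trees appears here, and Bernardi answered by means of a sign-reversing involution. We give a simpler proof by placing the particles on a ring of length $q$. The sum of the weights is then the coefficient of $q$ in the volume $q(q-n-1)^n$ of the admissible configurations. Expanding one product shows that the same coefficient counts rooted trees, up to sign.
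\end{abstract}

\section{Introduction}
Mayer's theory \cite{Mayer} expands the pressure of a gas as a sum over connected graphs, with weights that depend on the interaction. Let $\mC_n$ be the set of connected graphs on $V=\{0,\ldots,n\}$. For the hard-core gas on a line, the weight of a graph $G\in\mC_n$ with $e(G)$ edges is $w(G)=(-1)^{e(G)}\Vol(\Pi_G)$, where
$$\Pi_G=\{(x_1,\ldots,x_n)\in\RR^n:\ |x_i-x_j|\le 1\text{ for every edge }(i,j)\text{ of }G\},\qquad x_0=0.$$
The pressure of this gas is given by the Lambert function. From its coefficients, Labelle, Leroux and Ducharme \cite{LLD} obtained the identity
\begin{equation}\label{eq:value}
\sum_{G\in\mC_n}w(G)=(-1)^n(n+1)^n.
\end{equation}
By Cayley's formula, the set $\mT_n$ of rooted trees on $V$ has $(n+1)^n$ elements, so that
\begin{equation}\label{eq:trees}
\sum_{G\in\mC_n}w(G)=(-1)^n\,|\mT_n|.
\end{equation}
They asked for a combinatorial reason for this \cite[Question 1]{LLD}, and Bernardi \cite{Bernardi} supplied one. This note gives short direct proofs of both \eqref{eq:value} and \eqref{eq:trees}, for every $n\ge0$.

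\medskip
Bernardi cuts the polytopes into simplices, relabels them, and cancels graphs in pairs by an involution based on an ordering of the edges. He then characterises the fixed points, matches them with rooted trees, and applies Cayley's formula. The shortest route to the trees that we know of is contained in Kenyon and Winkler's work on branched polymers \cite{KW}. It also orders the edges, reduces the alternating sum to special spanning trees, identifies these trees, and ends with Cayley's formula. Hofer-Temmel \cite{HT} carries out a similar reduction using Penrose's partition schemes.

The work in these proofs lies in cancelling terms while keeping the graphs connected. We sum over \emph{all} graphs instead, and the cancellation reduces to the vanishing of one factor in a product. On a ring of length $q$ each connected component contributes one factor $q$, so the connected graphs are recovered by reading off a linear coefficient. We need no subdivision into simplices of the polytopes $\Pi_G$, no ordering of edges and no involution. Nor do we need the thermodynamic limit, exponential formula and Lagrange inversion that lie behind the analytic derivation. Cayley's formula is not used: it follows by comparing \eqref{eq:value} and \eqref{eq:trees}.

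\medskip
The separate ingredients have precedents. Lemma~\ref{lem:graphs} is modelled on Whitney's expansion of the chromatic polynomial \cite{Whitney}, and Schneider \cite{Schneider} uses the same argument to show that non-overlapping placements of shapes on a large torus are counted by polynomials. Lemma~\ref{lem:volume} is the textbook ring version of Tonks' computation \cite{Tonks}; a discrete analogue underlies Athanasiadis' treatment of the Shi arrangement \cite{Ath}. The volume it gives is an Abel polynomial, whose link with rooted forests is classical \cite{MR}. Lemma~\ref{lem:product} can be viewed as the one-colour case of the factorisation of the chromatic polynomial of a chordal graph, which is expanded over increasing forests in \cite{HS,HMS}. Our contribution is to combine these ideas into a proof of \eqref{eq:value} and \eqref{eq:trees}. None of the cited results is assumed.

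\medskip
Section~\ref{sec:ring} sets up Mayer's expansion on a ring. Section~\ref{sec:discrete}, which is not needed later, shows the method on the discrete gas. Section~\ref{sec:continuum} proves \eqref{eq:value} and then \eqref{eq:trees}.

\medskip
Graphs are simple and labelled, and their vertex set is $V$ unless stated otherwise. We write $e(G)$ and $c(G)$ for the numbers of edges and of connected components of $G$. A \emph{rooted forest} is an acyclic graph with one marked vertex, the \emph{root}, in each component. The \emph{parent} of any other vertex is its neighbour on the path to the root. The space $\RR^0$ has volume $1$.

\section{Mayer's expansion on a ring}\label{sec:ring}
Let $q>2n+2$ be a real number, and let $\Omega=\RR/q\ZZ$ be the ring of length $q$, with arc distance $d$. A configuration $x=(x_0,\ldots,x_n)\in\Omega^{n+1}$ is \emph{admissible} if $d(x_i,x_j)>1$ for all $i\neq j$. We write $Z(q)$ for the volume of the set of admissible configurations.

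Put $f_{ij}=-1$ if $d(x_i,x_j)\le1$, and $f_{ij}=0$ otherwise. The indicator function of the admissible configurations is $\prod_{i<j}(1+f_{ij})$. Expanding and integrating gives Mayer's relation
\begin{equation}\label{eq:Mayer}
Z(q)=\sum_G W(G),\qquad W(G)=\int_{\Omega^{n+1}}\prod_{(i,j)\in G}f_{ij}\;dx,
\end{equation}
where $G$ runs over all graphs on $V$.

\begin{lemma}\label{lem:graphs}
For $q>2n+2$, the volume $Z(q)$ is a polynomial in $q$, and its linear coefficient is $\sum_{G\in\mC_n}w(G)$.
\end{lemma}

\dem
\ite Let $G$ be connected. By rotation invariance, $W(G)=(-1)^{e(G)}q\,\Vol(S)$, where $S$ is the set of $(x_1,\ldots,x_n)\in\Omega^n$ such that $d(x_i,x_j)\le1$ for every edge, with $x_0=0$. Identify $\Omega$ with $[-q/2,q/2)$, so that $d(s,t)=\min(|s-t|,\,q-|s-t|)$. Every vertex is joined to $0$ by a path of at most $n$ edges, so both $S$ and $\Pi_G$ lie in $[-n,n]^n$. For $s,t\in[-n,n]$ we have $q-|s-t|>1$, hence $d(s,t)\le1$ if and only if $|s-t|\le1$. Thus $S=\Pi_G$ and $W(G)=q\,w(G)$.

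\ite For any graph $G$, the integral $W(G)$ factors over the components, and the first point applies to each of them after relabelling. So $W(G)$ is $q^{c(G)}$ times a constant independent of $q$, and only connected graphs contribute to the linear term of \eqref{eq:Mayer}.
\findem

\section{The hard-core discrete gas and increasing trees}\label{sec:discrete}
In this section only, $q$ is a positive integer and the particles sit in boxes $x_0,\ldots,x_n\in\{1,\ldots,q\}$. Put $\delta_{ij}=1$ if $x_i=x_j$, and $\delta_{ij}=0$ otherwise. Then
$$\prod_{i<j}(1-\delta_{ij})=\prod_{j}\Big(1-\sum_{i<j}\delta_{ij}\Big).$$
Indeed, both sides equal $1$ if the boxes are distinct. If they are not, the first particle to enter an occupied box finds exactly one occupant, so both sides vanish.

The left side expands over graphs $G$. The right side expands over \emph{increasing} forests $F$, the rooted forests in which each parent is smaller than its children. Summing over $x$ gives
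$$\sum_G(-1)^{e(G)}q^{c(G)}=\sum_F(-1)^{e(F)}q^{c(F)}=q(q-1)\cdots(q-n).$$
The linear coefficients yield the classical identity treated in \cite[Section 3]{Bernardi}:
$$\sum_{G\in\mC_n}(-1)^{e(G)}=(-1)^n\,\#\{\text{increasing trees on }V\}=(-1)^n\,n!.$$

\section{The hard-core continuum gas and Cayley trees}\label{sec:continuum}
We return to the ring of length $q>2n+2$ and compute $Z(q)$ in two more ways. The first gives \eqref{eq:value} and the second gives \eqref{eq:trees}.

\titre{The volume.}

\begin{lemma}\label{lem:volume}
We have $Z(q)=q\,(q-n-1)^n$.
\end{lemma}

\dem
Fix $x_0=0$, which accounts for the factor $q$, and take the other positions in $(0,q)$. Their $n!$ possible orders contribute equally, so suppose $x_1<\cdots<x_n$. The configuration is admissible when all the gaps $x_1,\ x_2-x_1,\ \ldots,\ q-x_n$ exceed $1$. With $y_k=x_k-k$, this reads
$$0<y_1<\cdots<y_n<q-n-1,$$
which defines a simplex of volume $(q-n-1)^n/n!$.
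\findem

The linear coefficient of $q(q-n-1)^n$ is $(-1)^n(n+1)^n$. By Lemma~\ref{lem:graphs}, this proves \eqref{eq:value}.

\titre{Cayley trees.}
Think of particle $i$ as a rod occupying the arc $[x_i,x_i+1]$. For $j\ne i$, say that $i$ \emph{covers} $j$ if $x_j$ lies on this rod. Put $a_{ij}=1$ in this case, and $a_{ij}=0$ otherwise. A configuration is admissible exactly when no particle is covered.

\begin{lemma}\label{lem:product}
If $x_0,\ldots,x_n$ are distinct, then the covering relation has no directed cycle, and
\begin{equation}\label{eq:product}
\prod_{i<j}(1+f_{ij})=\prod_{j}\Big(1-\sum_{i\neq j}a_{ij}\Big).
\end{equation}
\end{lemma}

\dem
The rods have total length less than $q$, so we can cut the ring open at a point lying on no rod. A particle now covers only particles to its right, which rules out cycles.

If no particle is covered, both sides of \eqref{eq:product} equal $1$. Otherwise the left side is $0$, and we consider the leftmost covered particle $j$. If two particles $i,k$ covered $j$, with $x_i<x_k<x_j$, then $i$ would cover $k$, contrary to the choice of $j$. So exactly one particle covers $j$, and the factor indexed by $j$ on the right side is $0$.
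\findem

\begin{lemma}\label{lem:forests}
We have $Z(q)=\sum_F(-1)^{e(F)}q^{c(F)}$, where $F$ runs over the rooted forests on $V$.
\end{lemma}

\dem
Configurations with a repeated position have measure zero, so $Z(q)$ is the integral of the right side of \eqref{eq:product}. To expand this product, each vertex $j$ chooses either to be a root (the term $1$) or to have a parent $i$ (the term $-a_{ij}$). Choices containing a cycle contribute $0$ by Lemma~\ref{lem:product}, and the remaining choices are exactly the rooted forests. Integrate the term of a forest $F$ one variable at a time, taking children before their parent. A vertex with a parent ranges over the rod of that parent and gives a factor $-1$. A root ranges over the whole ring and gives a factor $q$.
\findem

The linear term in Lemma~\ref{lem:forests} comes from the forests with one component. These are the rooted Cayley trees, and each contributes exactly $(-1)^n$ to the coefficient. By Lemma~\ref{lem:graphs}, this proves \eqref{eq:trees} and gives the explanation requested in \cite{LLD}.

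For example, when $n=2$ we have $Z(q)=q(q-3)^2=q^3-6q^2+9q$. The coefficient $9$ is the number of rooted trees on three vertices. It is also $3\cdot4-3$, the total weight of the three paths and the triangle.

\titre{Two remarks.}

\smallskip
\ite \emph{Fixed positions.} The argument also evaluates the alternating sum at each configuration of distinct points. For nonempty $B\subseteq V$, let $C(B)$ be the sum of $\prod_{(i,j)\in G}f_{ij}$ over the connected graphs $G$ on $B$. Let $T(B)$ be $(-1)^{|B|-1}$ times the number of rooted trees on $B$ in which each parent covers its children. Apply \eqref{eq:product} to the particles of $B$ and group the terms by components. This gives
$$\sum_{\pi}\prod_{A\in\pi}C(A)=\sum_{\pi}\prod_{A\in\pi}T(A),$$
where $\pi$ runs over the set partitions of $B$. Induction on $|B|$ yields $C(B)=T(B)$. For $B=V$ this is the identity obtained by ordering the edges in \cite{Bernardi,KW}.

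\smallskip
\ite \emph{Unequal rods.} Jansen \cite{Jansen} computed the pressure of a mixture of rods of different lengths, and asked whether Bernardi's explanation extends to it. The proof above does. Let rod $i$ be $[x_i,x_i+\ell_i]$ with $\ell_i>0$, and define $\Pi_G$, $f_{ij}$ and admissibility through intersections of rods. Put $L=\ell_0+\cdots+\ell_n$ and take $q>3L$. In Lemma~\ref{lem:graphs}, all the rods lie in $[-L,2L]$, so they meet on the ring exactly when they meet on the line. In Lemma~\ref{lem:volume}, the substitution $y_k=x_k-\ell_0-\cdots-\ell_{k-1}$ gives $Z(q)=q(q-L)^n$. Lemma~\ref{lem:product} is unchanged, and in Lemma~\ref{lem:forests} each child of $i$ gives a factor $-\ell_i$. Hence
$$\sum_{G\in\mC_n}w(G)=(-1)^n\sum_{T\in\mT_n}\ \prod_{i\in V}\ell_i^{\,\#\{\text{children of $i$ in $T$}\}}=(-L)^n.$$

\end{document}
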